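\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Ques*}{Question}
\newtheorem*{Theo*}{Theorem}
\newtheorem*{Cor*}{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
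\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Higher dimer models from cyclic polytopes]{Higher dimer models and $n$-representation infinite algebras from cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G20, 16E65, 14E16, 14M25, 52B20}

\begin{document}

\begin{abstract}
We construct toric non-commutative crepant resolutions of the Gorenstein toric singularities over integral cyclic polytopes, in every dimension and for any number of vertices. The construction rounds the vectors of a totally positive subspace. It also applies to all simplices and all polygons, so one formula produces both the abelian skew-group algebras and a consistent dimer algebra for every polygon. We classify the higher preprojective cuts of these algebras: their types are the interior lattice points of the polytope, and the cuts of one type form a distributive lattice under $n$-APR tilting. This gives full strong exceptional collections of line bundles on the corresponding toric Fano stacks, of arbitrary dimension and Picard number. Finally, we glue the resolutions along facets.
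\end{abstract}

\maketitle

\section*{Introduction}
In the McKay correspondence, a cyclic subgroup of $\SL_2(k)$ leads to a toric surface singularity and to a tame hereditary algebra of type $\tilde A$. The two are linked by the skew-group algebra, which is a non-commutative resolution of the singularity and the preprojective algebra of the hereditary algebra.

Herschend, Iyama and Oppermann \cite{HIO} extended the algebraic side to any global dimension by introducing $n$-representation infinite algebras. These are the degree $0$ parts of suitably graded $(n+1)$-Calabi-Yau algebras. Dramburg and Gasanova \cite{DG} classified those which come from abelian subgroups of $\SL_{n+1}(k)$, in terms of the lattice points of a simplex and of height functions. They ask for an extension to other Calabi-Yau algebras.

For $n=2$, dimer models allow one to replace the triangle by any lattice polygon \cite{Bro,Gul,IU,Nak}. For $n>2$, the first difficulty is to find the Calabi-Yau algebra at all. A lattice polytope $P\subseteq\RR^n$ defines a Gorenstein toric ring $R_P$, and what we need is a non-commutative crepant resolution (NCCR) of $R_P$. The analogue of a dimer algebra is a \emph{toric} NCCR, that is, one given by modules of rank one.

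\begin{Ques*}
For which lattice polytopes $P$ does $R_P$ have a toric NCCR, and which $n$-representation infinite algebras arise from it?
\end{Ques*}

Van den Bergh conjectured that $R_P$ always has an NCCR \cite[Conjecture 3.7]{VdB3}, although a toric one need not exist \cite{SV0,SV1}. Apart from simplices and polygons, toric NCCRs are known for class groups of rank one \cite{VdB2,To1,MS}, for quasi-symmetric representations \cite{SV0}, and for several families related to products of projective spaces and Hibi rings, see \cite{HiN,HN} and the references there.

We show that the theory for polygons extends to cyclic polytopes. What matters about a polygon is that its edge vectors lift to a matrix with positive maximal minors. We call a polytope \emph{strongly cyclic} if its vertices lie on a path with the analogous property, see Definition~\ref{def:cyclic}. Simplices and polygons are strongly cyclic, and so is every integral cyclic polytope
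\[ \operatorname{conv}\{(t,t^2,\ldots,t^n)\mid t\in T\},\qquad T\subseteq\ZZ \text{ finite},\quad |T|>n. \]

\begin{Theo*}[= Theorem~\ref{thm:main}]
If $P$ is a strongly cyclic lattice polytope, then $R_P$ has a toric NCCR. Its summands are the divisor classes in a generic translate of an explicit zonotope.
\end{Theo*}

Both the dimension and the rank of the class group are arbitrary here. Once this rank is at least two, no two weights are parallel, so these rings are not quasi-symmetric. For polygons we obtain a short proof of Broomhead's theorem which, unlike \cite{Bro,SV2}, does not depend on the algorithms of \cite{Gul,IU}.

Next, we show that the classification of \cite{DG} extends to these algebras, and indeed to every toric NCCR over a simplicial polytope.

\begin{Theo*}[= Theorems~\ref{thm:cuts} \& \ref{thm:lattice}]
Let $\Gamma$ be a toric NCCR of $R_P$, with $P$ simplicial. The types of higher preprojective cuts of $\Gamma$ are exactly the interior lattice points $\gamma$ of $P$. The cuts of type $\gamma$ form a finite distributive lattice whose cover relations are $n$-APR tilts. Each of them gives a tilting bundle of line bundles on the toric Fano stack $\cX_\gamma$ of $(P,\gamma)$.
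\end{Theo*}

The proof also answers the question about maximal cuts left open in \cite[Section 5.3]{DG}, see Remark~\ref{rem:question}.

Borisov and Hua \cite{BH} constructed full strong exceptional collections of line bundles on toric Fano stacks of dimension two or of Picard number at most two. In the latter case Tomonaga \cite{To2} classified those which give $n$-representation infinite algebras. Efimov \cite{Efi} showed that such collections may fail to exist in Picard number three. For cyclic polytopes neither bound is needed.

\begin{Cor*}[= Corollary~\ref{cor:fano}]
The toric Fano stack of a strongly cyclic polytope has a full strong exceptional collection of line bundles whose endomorphism algebra is $n$-representation infinite.
\end{Cor*}

Finally, Theorem~\ref{thm:gluing} gives NCCRs for polytopes glued from strongly cyclic ones along a tree of facets. We do not settle Van den Bergh's conjecture in general. Our hypothesis is also a condition on the affine realisation of $P$, and not only on its face lattice.

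Several ideas are borrowed. The use of sign variation comes from separated collections and tilings of cyclic zonotopes \cite{Gal,DKK}. In particular, our treatment of even $n$ follows Galashin's description of plabic graphs as sections of such tilings. The triangulation we use is familiar from \cite{OT}, and proving generation by moving a polytope is the method of \cite{BH}. Our height functions follow \cite{DG}, in an order-theoretic form close to \cite{To1,To2}. The gluing argument adapts \cite{VdB1,SV1}.

\subsection*{Outline}
Section~\ref{sec:setup} contains the background on toric rings, toric stacks and preprojective gradings. We introduce strongly cyclic polytopes in Section~\ref{sec:cyclic} and construct their resolutions in Section~\ref{sec:construction}. Cuts are classified in Section~\ref{sec:cuts}, which ends with an example. Section~\ref{sec:gluing} treats gluing.

\subsection*{Notation}
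\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $0$, and $n\geq2$.
\item For a finite set $V$, we order $\ZZ^V$ componentwise. We write $\one_J$ for the indicator vector of $J\subseteq V$, and $\one=\one_V$.
\item For $u\in\ZZ^V$ we put $u^-=\{v\in V\mid u_v<0\}$.
\item For a simplicial complex $\Sigma$ on $V$ and $I\subseteq V$, the induced subcomplex is $\Sigma|_I$.
\item A \emph{run} of a set of integers is a maximal subset of consecutive integers.
\end{enumerate}

\section{Setup}\label{sec:setup}
Throughout, $P\subseteq\RR^n$ is an $n$-dimensional lattice polytope with vertex set $V$.

\subsection{Toric rings and their resolutions}
Let $M$ be the group of affine functions $\ZZ^n\to\ZZ$, embedded in $\ZZ^V$ by evaluation. Note that $\one\in M$. For $a\in\ZZ^V$ put
\[ R(a)=\bigoplus_{m\in M,\ a+m\geq0}k\,x^m . \]
Then $R=R_P=R(0)$ is a normal Gorenstein domain of dimension $n+1$ with $M$-graded canonical module $R(-\one)$. The $R(a)$ are its reflexive modules of rank one, the class group is $\Cl=\ZZ^V/M$, and $\Hom_R(R(a),R(b))=R(b-a)$. An \emph{NCCR} of $R$ is the endomorphism algebra of a nonzero reflexive module, provided that this algebra is maximal Cohen-Macaulay over $R$ and has finite global dimension \cite{VdB2}.

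\begin{Def}
Let $\Omega\subseteq\ZZ^V$ be a nonempty finite union of cosets of $M$, and put
\[ \Gamma_\Omega=\End_R\Big(\bigoplus_{a\in\Omega/M}R(a)\Big). \]
If $\Gamma_\Omega$ is an NCCR, we call it a \emph{toric NCCR} and say that $\Omega$ is \emph{consistent}.
\end{Def}

The monomials form a basis of $\Gamma_\Omega$, indexed by the $M$-orbits of pairs $a\leq b$ in $\Omega$. Thus the quiver of $\Gamma_\Omega$ is the Hasse diagram of the poset $\Omega$ modulo $M$. If $P$ is a simplex and $\Omega=\ZZ^V$, this is the McKay quiver of the dual group of $\Cl$. For $n=2$, toric NCCRs are Jacobian algebras of consistent dimer models \cite{Boc}.

\subsection{Toric stacks}
For a simplicial complex $\Sigma$ on $V$, let $U_\Sigma\subseteq k^V$ be the open set of points whose vanishing coordinates form a face of $\Sigma$. For $L\leq M$, the stack $[U_\Sigma/\Hom(\ZZ^V/L,k^\ast)]$ carries line bundles $\cO(a)$, $a\in\ZZ^V/L$. We need two cases.
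\begin{enumerate}
\item Let $\Sigma$ be a triangulation of $P$ with vertex set $V$, and $L=M$. We obtain a smooth Deligne-Mumford stack $\cY_\Sigma$, proper and crepant over $\Spec R$.
\item Let $P$ be simplicial with an interior lattice point $\gamma$. Take $\Sigma=\partial P$ and $L=M_\gamma=\{m\in M\mid m(\gamma)=0\}$. We obtain the smooth proper toric Fano stack $\cX_\gamma$ of dimension $n$, with canonical bundle $\omega=\cO(-\one)$.
\end{enumerate}
In both cases the $\cO(a)$ generate the bounded derived category of coherent sheaves, by Hilbert's syzygy theorem. Their cohomology is
\begin{equation}\label{eq:coh}
H^p(\cO(a))=\bigoplus_{u\in a+L}\widetilde H^{p-1}(\Sigma|_{u^-};k),
\end{equation}
where $\widetilde H^{-1}(\emptyset)=k$, see \cite[Theorem 9.1.3]{CLS} and \cite{BH}. A \emph{tilting bundle} is a vector bundle which generates the derived category and has no self-extensions of positive degree.

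\begin{Pro}[{\cite[Proposition 3.3]{SV2}}]\label{pro:SV}
The endomorphism algebra of a tilting bundle on $\cY_\Sigma$ is an NCCR of $R$. If the tilting bundle is $\bigoplus_{a\in\Omega/M}\cO(a)$, this NCCR is $\Gamma_\Omega$.
\end{Pro}

\subsection{Cuts}
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $n$, let $\nu$ be the Serre functor of its derived category, and put $\nu_n=\nu[-n]$. Then $\Lambda$ is \emph{$n$-representation infinite} if $\nu_n^{-j}\Lambda$ is a module for all $j\geq0$. In this case the preprojective algebra
\[ \Pi_{n+1}(\Lambda)=\bigoplus_{j\geq0}\Hom(\Lambda,\nu_n^{-j}\Lambda) \]
is bimodule $(n+1)$-Calabi-Yau of Gorenstein parameter $1$ \cite[Theorem 4.35]{HIO}. In particular, the minimal graded projective resolution of a simple module in degree $0$ ends with a projective generated in degree $1$.

\begin{Def}
A \emph{higher preprojective cut} of $\Gamma=\Gamma_\Omega$ is a grading which puts each arrow in degree $0$ or $1$, such that $\Gamma_0$ is $n$-representation infinite and $\Gamma\simeq\Pi_{n+1}(\Gamma_0)$ as graded algebras.
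\end{Def}

\section{Strongly cyclic polytopes}\label{sec:cyclic}
In this section, we define our class of polytopes and triangulate them. We put $q=\lfloor n/2\rfloor+1$, so that $n$ is $2q-1$ or $2q-2$.

\begin{Def}\label{def:cyclic}
Let $v_0,\ldots,v_N\in\ZZ^n$ with $N\geq2q-1$. We define vectors $f_1,\ldots,f_N\in\RR^{2q-1}$ as follows.
\begin{enumerate}
\item For odd $n$, put $f_i=v_i-v_{i-1}$.
\item For even $n$, we require $v_N=v_0$ and put $f_i=(v_i-v_{i-1},c_i)$, where the $c_i$ are real numbers with nonzero sum.
\end{enumerate}
A polytope is \emph{strongly cyclic} if it is the convex hull of such a sequence for which the determinants $\det(f_{i_1},\ldots,f_{i_{2q-1}})$, $i_1<\cdots<i_{2q-1}$, are all nonzero and of the same sign.
\end{Def}

The condition is invariant under real affine transformations, so it does not depend on which lattice containing the vertices we use.

\begin{Exp}\leavevmode
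\begin{enumerate}
\item A simplex is strongly cyclic, since there is only one determinant. For even $n$ take $c=(0,\ldots,0,1)$.
\item A polygon is strongly cyclic. Walk around its boundary and let $c_i$ be the Euclidean length of the $i$-th edge. Then $f_i=c_i(\cos\theta_i,\sin\theta_i,1)$ with $\theta_1<\cdots<\theta_N<\theta_1+2\pi$.
\item An integral cyclic polytope is strongly cyclic. If $v_i=(t_i,\ldots,t_i^n)$ with increasing $t_i$, then $v_i-v_{i-1}=\int_{t_{i-1}}^{t_i}(1,2t,\ldots,nt^{n-1})\,dt$. So any $n$ of these vectors have positive determinant, by Vandermonde's formula. This settles odd $n$. For even $n$, number the vertices from $0$ to $N-1$, and put $c_i=\varepsilon(t_i^{n+1}-t_{i-1}^{n+1})$ for $i<N$ and $c_N=1$, with $\varepsilon>0$ small. The determinants not involving $f_N$ are positive by Vandermonde's formula again. As $\varepsilon\to0$, the others tend to the positive determinants just considered.
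\end{enumerate}
\end{Exp}

For this section and the next, we fix data as in Definition~\ref{def:cyclic} and put
\[ W=\{(\varphi(f_1),\ldots,\varphi(f_N))\mid\varphi\colon\RR^{2q-1}\to\RR\text{ linear}\}\subseteq\RR^N. \]
For $I=\{i_1<\cdots<i_{2q}\}$, Cramer's rule gives a linear form
\begin{equation}\label{eq:circuit}
\ell_I(y)=\sum_{j=1}^{2q}(-1)^{j-1}\lambda_j\,y_{i_j},\qquad\text{all }\lambda_j>0,
\end{equation}
which vanishes on $W$. Since any $2q-1$ of the $f_i$ form a basis, it is the only such form supported in $I$, up to a scalar. The multiples of the $\ell_I$ are exactly the forms of minimal support vanishing on $W$.

\begin{Lem}\label{lem:signs}
No nonzero $w\in W$ has $2q$ entries whose signs alternate weakly.
\end{Lem}
\begin{proof}
If the entries indexed by $I$ alternate weakly, then $\ell_I(w)=0$ forces all of them to vanish. The $f_i$ with $i\in I$ span $\RR^{2q-1}$, so $w=0$.
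\end{proof}

From now on we write $i$ for $v_i$, so that $0=N$ for even $n$.

\begin{Pro}\label{pro:triangulation}
The polytope $P$ is simplicial and all the $v_i$ are vertices. It has a triangulation $\Sigma$ whose faces are the sets $A\subseteq V$ such that $A\cap\{1,\ldots,N-1\}$ does not contain $q$ pairwise non-consecutive integers.
\end{Pro}
\begin{proof}
The vectors $v_i-v_{i-1}$ span $\RR^n$. If $N=2q-1$, then $P$ is a simplex and the claim is clear. Otherwise, suppose that a real affine function $m$ alternates weakly in sign on $n+2$ of the points. These points cut the path into segments between consecutive ones, where for even $n$ we go around cyclically. In both cases there are $2q$ segments. Choosing a suitable step in each, we find $2q$ weakly alternating entries of $(m(v_i)-m(v_{i-1}))_i\in W$. By Lemma~\ref{lem:signs}, $m$ is constant, and hence zero.

By linear programming duality, any $n+2$ of the points therefore satisfy a unique affine dependence up to scaling, and its signs alternate strictly. So the points have the same oriented matroid as points on the moment curve. Hence they are the vertices of a simplicial polytope whose facets are given by Gale's evenness condition \cite[Theorem 0.7]{Zie}. Let $\Sigma$ be obtained by joining the vertex $0$ to all facets which do not contain it. By the evenness condition, its maximal faces consist of $0$, $N$ and $q-1$ disjoint pairs of consecutive integers in $\{1,\ldots,N-1\}$.

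For $B\subseteq\{1,\ldots,N-1\}$, the largest number of pairwise non-consecutive elements is $\alpha(B)=\sum\lceil l/2\rceil$, summed over the lengths $l$ of the runs of $B$. A union of $q-1$ pairs has $\alpha\leq q-1$. Conversely, let $B$ be maximal with $\alpha(B)\leq q-1$. If $B=\{1,\ldots,N-1\}$, then $N-1=2q-2$. If not, all runs have even length, because adding a neighbour to an odd run does not increase $\alpha$, and maximality gives $\alpha(B)=q-1$. In both cases $B$ is a union of $q-1$ disjoint pairs.
\end{proof}

\begin{Lem}\label{lem:contractible}
Let $\emptyset\neq I\subseteq V$. If $I$ contains $0$ or $N$, or if $I\subseteq\{1,\ldots,N-1\}$ has fewer than $q$ runs, then $\Sigma|_I$ is contractible.
\end{Lem}
\begin{proof}
In the first case $\Sigma|_I$ is a cone. In the second, suppose that a run of $I$ begins with $i,i+1$. For $i\in A\subseteq I$ we have $\alpha(A\cup\{i+1\})=\alpha(A)$, since in a non-consecutive subset of $I$ we may replace $i+1$ by $i$. So the link of $i$ in $\Sigma|_I$ is a cone, and deleting $i$ does not change the homotopy type. Repeating this leaves one element of each run. These are fewer than $q$ elements, so they span a simplex.
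\end{proof}

\section{Construction of the resolutions}\label{sec:construction}
We keep the notation of Section~\ref{sec:cyclic}, and construct a tilting bundle on $\cY_\Sigma$ for the triangulation of Proposition~\ref{pro:triangulation}.

\subsection{Rounding}
Consider the difference map $\Delta\colon\RR^V\to\RR^N$, $(\Delta a)_i=a_i-a_{i-1}$. It induces an isomorphism
\[ \Cl\otimes\RR=\RR^V/M_\RR\longrightarrow\RR^N/W,\qquad a\longmapsto\bar a. \]
Indeed, its kernel is $\RR\one\subseteq M_\RR$. For odd $n$, it is onto and $\Delta M_\RR=W$. For even $n$, its image is the hyperplane of vectors with sum zero, and $W=\Delta M_\RR\oplus\RR c$ with $c$ outside this hyperplane.

\begin{Con}\label{con:omega}
Let the zonotope $Z\subseteq\RR^N/W$ be the image of the cube $[0,1]^N$. For $\delta\in\RR^N/W$ put
\[ \Omega_\delta=\{a\in\ZZ^V\mid\bar a\in\delta+Z\},\qquad \cT_\delta=\bigoplus_{a\in\Omega_\delta/M}\cO(a). \]
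The sum is finite since $Z$ is compact. We call $\delta$ \emph{generic} if no $\bar a$ with $a\in\ZZ^V$ lies in $\delta+\partial Z$.
\end{Con}

The interior of $Z$ is the image of the open cube. So for generic $\delta$, we have $a\in\Omega_\delta$ exactly when $\Delta a$ is obtained by rounding up the entries of a vector in the coset $\delta$. Rounding does not increase the number of sign changes of a difference, and this gives the required vanishing.

\begin{Pro}\label{pro:vanishing}
For generic $\delta$, we have $\Ext^p(\cT_\delta,\cT_\delta)=0$ for all $p>0$.
\end{Pro}
\begin{proof}
Let $a,b\in\Omega_\delta$ and $u=b-a$. Since $\Omega_\delta$ is stable under $M$, it suffices by \eqref{eq:coh} to show that $\Sigma|_{u^-}$ is empty or contractible. By genericity, there is $w\in W$ with $|w_i-(\Delta u)_i|<1$ for all $i$. As $\Delta u$ is integral, each of its nonzero entries has the same strict sign as the corresponding entry of $w$.

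Suppose that $u^-$ contains neither $0$ nor $N$ and has $r$ runs. Then $u$ decreases strictly on entering each run and increases strictly on leaving it. So $w$ has $2r$ strictly alternating entries, and Lemma~\ref{lem:signs} gives $r<q$. Now apply Lemma~\ref{lem:contractible}.
\end{proof}

\subsection{Flips}
Next, we move $\delta$. Write $\cD_\delta=\thick(\cT_\delta)\subseteq\Db(\operatorname{coh}\cY_\Sigma)$. Let $\mathcal U$ be the set of those $\delta$ for which no $\bar a-\delta$, $a\in\ZZ^V$, lies in a face of $Z$ of codimension at least two.

\begin{Pro}\label{pro:flip}
Let $\delta_0\in\mathcal U$. Then $\cD_\delta=\cD_{\delta_0}$ for all generic $\delta$ sufficiently close to $\delta_0$.
\end{Pro}
\begin{proof}
For $\delta$ close to $\delta_0$ we have $\Omega_\delta\subseteq\Omega_{\delta_0}$, and $\Omega_\delta$ contains every $b$ for which $\bar b-\delta_0$ is interior to $Z$. Let $a\in\Omega_{\delta_0}\setminus\Omega_\delta$. We must show that $\cO(a)\in\cD_\delta$.

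The point $\bar a-\delta_0$ lies in the relative interior of a facet of $Z$. The outer normal of this facet is a form of minimal support vanishing on $W$, so it is $\ell=\epsilon\ell_I$ for some $I=\{i_1<\cdots<i_{2q}\}$ and $\epsilon=\pm1$. Since $a\notin\Omega_\delta$, we have $\ell(\delta)<\ell(\delta_0)$. Moreover, $\bar a-\delta_0$ is the image of some $y\in[0,1]^N$ which maximises $\ell$ on the cube and has $0<y_i<1$ for $i\notin I$. By \eqref{eq:circuit}, the entries $y_{i_1},\ldots,y_{i_{2q}}$ are $1,0,\ldots,1,0$ if $\epsilon=1$, and $0,1,\ldots,0,1$ if $\epsilon=-1$.

For $1\leq j\leq q$ let $J_j=\{i_{2j-1},\ldots,i_{2j}-1\}\subseteq\{1,\ldots,N-1\}$. Then $\Delta\one_{J_j}$ has entry $1$ at $i_{2j-1}$, entry $-1$ at $i_{2j}$, and no other nonzero entries. For $A\subseteq\{1,\ldots,q\}$ put
\[ a_A=a-\epsilon\sum_{j\in A}\one_{J_j}. \]
Then $\bar a_A-\delta_0$ is the image of the point $y_A$ of the cube obtained from $y$ by exchanging the entries at $i_{2j-1}$ and $i_{2j}$ for each $j\in A$.

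We claim that $a_A\in\Omega_\delta$ for $A\neq\emptyset$. A nonzero linear form which vanishes on $W$ and is maximised on the cube at $y_A$ is supported in $I$. It is therefore a multiple of $\ell$, which forces $A=\emptyset$ or $|A|=q$. So for $0<|A|<q$ the point $\bar a_A-\delta_0$ is interior to $Z$. For $|A|=q$ it lies on the facet where $\ell$ is minimal, and on no other. Then $\ell(\delta)<\ell(\delta_0)$ shows that $\bar a_A-\delta\in Z$. This proves the claim.

No two of the intervals $J_j$ are adjacent, so no face of $\Sigma$ meets all $q$ of them. Hence the monomials $\prod_{i\in J_j}x_i$ have no common zero on $U_\Sigma$, and their Koszul complex is exact on $\cY_\Sigma$. After a twist, its terms are the sums $\bigoplus_{|A|=p}\cO(a_A)$ for $0\leq p\leq q$. One end term is $\cO(a)$, and all other terms lie in $\cD_\delta$.
\end{proof}

We can now prove the main theorem.

\begin{Theo}\label{thm:main}
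Let $P$ be strongly cyclic and let $\delta$ be generic. Then $\cT_\delta$ is a tilting bundle on $\cY_\Sigma$, and $\Gamma_{\Omega_\delta}$ is a toric NCCR of $R_P$.
\end{Theo}
\begin{proof}
The set $\mathcal U$ is the complement of a locally finite union of polytopes of codimension at least two, so it is open and connected. Generic points are dense in it. By Proposition~\ref{pro:flip}, $\cD_\delta$ is locally constant on $\mathcal U$, and hence constant. Every $a\in\ZZ^V$ lies in $\Omega_{\delta'}$ for some generic $\delta'$, because $Z$ has nonempty interior. So $\cD_\delta$ contains all the $\cO(a)$ and is the whole derived category. Propositions~\ref{pro:vanishing} and \ref{pro:SV} complete the proof.
\end{proof}

\section{Height functions and cuts}\label{sec:cuts}
In this section, $P$ is any simplicial lattice polytope, $\Omega$ is any consistent set, and $\Gamma=\Gamma_\Omega$. We fix a base point $a_0\in\Omega$.

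\subsection{Simple modules}
We view $M$-graded $\Gamma$-modules as contravariant representations of the poset $\Omega$. Let $S_b$ be the simple representation at $b$, and let $P_b$ be its projective cover, which is supported on $\{a\mid a\leq b\}$.

\begin{Lem}\label{lem:simples}\leavevmode
\begin{enumerate}
\item For $a,b\in\Omega$, the complex $\partial P|_{(b-a)^-}$ is acyclic unless $a\leq b$ or $b+\one\leq a$.
\item The minimal projective resolution of $S_b$ has the form
\[ 0\to P_{b-\one}\to Q_n\to\cdots\to Q_1\to P_b, \]
where each $Q_i$ is a sum of modules $P_a$ with $b-\one<a<b$.
\item Replacing each $P_a$ by $\cO(a)$ in this resolution gives an acyclic complex on $U_{\partial P}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\mathfrak m$ be the graded maximal ideal of $R$. The punctured spectrum is the toric variety of the fan over $\partial P$. So the degree $0$ part of $H^{p+2}_{\mathfrak m}(R(u))$ is $\widetilde H^{p}(\partial P|_{u^-})$ for $p\geq0$, by \cite[Theorem 9.1.3]{CLS}. For $u=b-a$ the module $R(u)$ is Cohen-Macaulay, so this vanishes for $p<n-1$. A proper subcomplex of the sphere $\partial P$ has no cohomology in degree $n-1$. This proves (1).

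The only local cohomology of $P_a$ is in degree $n+1$. By local duality, $H^{n+1}_{\mathfrak m}(R(a-e))$ is naturally the graded dual of $R(e-a-\one)$. Hence $H^{n+1}_{\mathfrak m}(P_a)$ is the injective hull of $S_{a+\one}$. Since $S_b$ has finite length, it follows that $\Ext^i(S_b,P_a)$ is $k$ for $(i,a)=(n+1,b-\one)$ and zero otherwise. As $\Gamma$ has finite global dimension, the minimal resolution of $S_b$ has length $n+1$, and its dual is the minimal resolution of the simple representation of $\Omega^{\mathrm{op}}$ at $b-\one$. Minimality of these two resolutions gives (2).

On the affine chart of $\Spec R$ belonging to a facet $F$, the module $S_b$ vanishes. So its resolution has a homogeneous contracting homotopy there. The entries of this homotopy are multiples of monomials $x^{a'-a}$ with $a'\geq a$ on $F$. They are regular on the chart $\{x_v\neq0\text{ for }v\notin F\}$ of $U_{\partial P}$, which gives (3).
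\end{proof}

\subsection{Types}
\begin{Def}
A \emph{height function of type} $\gamma\in\ZZ^n$ is an order-preserving map $h\colon\Omega\to\ZZ$ such that $h(a_0)=0$ and $h(a+m)=h(a)+m(\gamma)$ for all $m\in M$. It grades $\Gamma$ by putting the monomial $a\leq b$ in degree $h(b)-h(a)$.
\end{Def}

\begin{Pro}\label{pro:types}
Height functions of type $\gamma$ exist if and only if $\gamma\in P$. In that case they form a finite distributive lattice under the pointwise order, with least and greatest elements
\[ h^-(a)=\max\{m(\gamma)\mid a_0+m\leq a\},\qquad h^+(a)=\min\{m(\gamma)\mid a\leq a_0+m\}. \]
\end{Pro}
\begin{proof}
If $h$ exists, then $m(\gamma)\geq0$ whenever $m\geq0$ on $V$, so $\gamma\in P$. Conversely, let $\gamma\in P$. The sets defining $h^\pm$ are nonempty, as we may take multiples of $\one$ for $m$. They are bounded on the relevant side because $m(\gamma)$ is a convex combination of the $m(v)$. It is now immediate that $h^\pm$ are height functions and that $h^-\leq h\leq h^+$ for every height function $h$ of type $\gamma$. Since $\Omega/M$ is finite, there are finitely many such $h$. They are closed under pointwise minima and maxima.
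\end{proof}

If $\gamma$ is an interior point, then for all $b\in\Omega$ and $j\in\ZZ$ the sets
\begin{equation}\label{eq:finite}
\{a\in\Omega\mid a\leq b,\ h(a)\geq j\}\quad\text{and}\quad\{a\in\Omega\mid a\geq b,\ h(a)\leq j\}
\end{equation}
are finite. Indeed, an upper bound for $m$ on $V$ and a lower bound for $m(\gamma)$ leave only finitely many $m\in M$.

\begin{Theo}\label{thm:cuts}
The higher preprojective cuts of $\Gamma$ correspond bijectively to the height functions whose type $\gamma$ is an interior point of $P$. For such a height function,
\[ \cE_h=\bigoplus_{a\in h^{-1}(0)/M_\gamma}\cO(a) \]
is a tilting bundle on $\cX_\gamma$ with $\End(\cE_h)=\Gamma_0$.
\end{Theo}
\begin{proof}
Let $h$ have interior type $\gamma$. Since $M=M_\gamma\oplus\ZZ\one$, we have $h^{-1}(0)/M_\gamma=\Omega/M$. If $h(a)\leq h(b)$, then $b+\one\leq a$ is impossible. So \eqref{eq:coh} and Lemma~\ref{lem:simples}(1) give
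\begin{equation}\label{eq:helix}
\Ext^{p}(\cE_h,\cE_h\otimes\omega^{-j})=0\quad(p>0,\ j\geq0),\qquad\bigoplus_{j\geq0}\Hom(\cE_h,\cE_h\otimes\omega^{-j})=\Gamma,
\end{equation}
where $\Gamma$ is graded by $h$. In particular, the summands of $\cE_h$ form a strong exceptional collection, so $\mathcal C=\thick(\cE_h)$ is an admissible subcategory.

We claim that $\cO(b)\in\mathcal C$ for all $b\in\Omega$. If $h(b)>0$, Lemma~\ref{lem:simples} resolves $\cO(b)$ by bundles $\cO(a)$ with $a<b$ and $h(a)\geq0$. So the claim follows by induction on the size of the first set in \eqref{eq:finite}, with $j=0$. If $h(b)<0$, we use the resolution of $S_{b+\one}$ and the second set.

Thus $\mathcal C$ is stable under tensoring with $\omega^{\pm1}$. By Serre duality its left and right orthogonals agree, so $\Db(\operatorname{coh}\cX_\gamma)=\mathcal C\oplus\mathcal C^\perp$. Each $\cO(e)$, $e\in\ZZ^V$, is indecomposable and receives a nonzero map from $\cO(a_0-j\one)$ for large $j$. Hence it lies in $\mathcal C$, and $\cE_h$ is a tilting bundle.

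Put $\Lambda=\End(\cE_h)=\Gamma_0$. Under the tilting equivalence, $\nu_n^{-1}$ corresponds to $-\otimes\omega^{-1}$. So \eqref{eq:helix} says that all $\nu_n^{-j}\Lambda$ are modules. For $j=1$, this means that $\Ext^i_\Lambda(\Hom_k(\Lambda,k),\Lambda)=0$ for $i\neq n$. As $\Lambda$ has finite global dimension, this dimension is $n$. Hence $\Lambda$ is $n$-representation infinite with $\Pi_{n+1}(\Lambda)\simeq\Gamma$. The arrows have degree at most $1$ by Lemma~\ref{lem:simples}(2).

Conversely, take a higher preprojective cut. Every monomial $a\leq b$ is a product of arrows, so it is homogeneous. Any two elements of $\Omega$ have an upper bound, so there is a unique $h\colon\Omega\to\ZZ$ with $h(a_0)=0$ for which this monomial has degree $h(b)-h(a)$. The map $h$ is order-preserving. Degrees are invariant under $M$, so $\chi(m)=h(a+m)-h(a)$ is independent of $a$ and additive in $m$. By Lemma~\ref{lem:simples}(2), the Gorenstein parameter is $\chi(\one)$. Hence $\chi(\one)=1$, and $\chi$ is evaluation at a point $\gamma\in\ZZ^n$. By Proposition~\ref{pro:types}, $\gamma\in P$. If $\gamma$ lay on the boundary, some nonzero $m\geq0$ would vanish at $\gamma$, and the powers of $x^m$ would make $\Gamma_0$ infinite dimensional.
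\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following.

\begin{Cor}\label{cor:fano}
Let $P$ be strongly cyclic and let $\gamma$ be an interior lattice point. Then $\cX_\gamma$ has a full strong exceptional collection of line bundles whose endomorphism algebra is $n$-representation infinite.
\end{Cor}

The Picard number of $\cX_\gamma$ is $|V|-n$. Since every sufficiently large dilate of $P$ has an interior lattice point, all positive values occur in every dimension $n\geq2$.

\subsection{Mutation lattices}
We now identify the cover relations in the lattice of Proposition~\ref{pro:types}.

\begin{Theo}\label{thm:lattice}
Let $\gamma$ be an interior lattice point, and let $h'$ cover $h$ in the lattice of height functions of type $\gamma$. Then $h'-h$ is the indicator function of one coset of $M$, and $\End(\cE_h)$ is an $n$-APR tilt of $\End(\cE_{h'})$. In particular, all cuts of type $\gamma$ are connected by $n$-APR tilts and their inverses.
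\end{Theo}
\begin{proof}
Choose $a$ with $h(a)<h'(a)$. By \eqref{eq:finite}, there is a maximal $b\geq a$ with $h(b)=h(a)$. Then $h(b)<h'(b)$, so $b\notin a_0+M$. By maximality of $b$, raising $h$ by $1$ on $b+M$ gives a height function. It is at most $h'$, and hence equals $h'$.

After translating $b$ by a multiple of $\one$, we may assume $h(b)=0$. Then $b-\one$ is minimal in $(h')^{-1}(0)$, so $\cO(b-\one)$ corresponds to a simple projective module over $\End(\cE_{h'})$. The bundle $\cE_h$ arises from $\cE_{h'}$ by replacing this summand with $\nu_n^{-1}\cO(b-\one)=\cO(b)$. This is $n$-APR tilting \cite{IO}.
\end{proof}

\begin{Rem}\label{rem:question}
If $P$ is a simplex, $\Omega=\ZZ^{n+1}$ and $a_0=0$, we recover the classification of \cite{DG}. The height function used there is $a\mapsto\sum_ia_i-(n+1)h(a)$, so the order is reversed. The function called $p$ in \cite[Section 5.3]{DG} is $x\mapsto h^-(x,0)$. Proposition~\ref{pro:types} allows $\gamma\in\partial P$. It therefore shows that the cut built from $p$ is maximal for nonpositive types as well, which answers the question at the end of that section.
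\end{Rem}

\subsection{An example}
Let $n=3$ and $v_i=\big(i,\binom i2,\binom i3\big)$ for $0\leq i\leq N$. Then $M$ consists of the integer-valued polynomials of degree at most three, and $W$ of the real polynomials of degree at most two.

For $N=4$, the fourth difference identifies $\Cl$ with $\ZZ$, and $Z$ is an interval of length $1+3+3+1=8$. We obtain Van den Bergh's NCCR \cite{VdB2} for the weights $(1,-4,6,-4,1)$.

For $N=5$, the two fourth differences identify $\Cl$ with $\ZZ^2$, and $Z$ is the decagon generated by
\[ (-1,0),\quad(3,-1),\quad(-3,3),\quad(1,-3),\quad(0,1). \]
It is tiled by lattice parallelograms of total area $35$, so each generic translate contains $35$ lattice points. Accordingly, the three tetrahedra $\{0,i,i+1,5\}$ of $\Sigma$ have normalised volumes $10$, $15$ and $10$. The point $\gamma=(2,2,1)$ is interior, and gives $3$-representation infinite algebras with $35$ simple modules. The same point is interior for all $N\geq5$, and $\cX_\gamma$ has Picard number $N-2$.

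\section{Gluing along facets}\label{sec:gluing}
We finish by combining the resolutions of Theorem~\ref{thm:main}, now allowing summands of higher rank. When all pieces are simplices, the following is in substance the result of \cite{SV1}.

\begin{Theo}\label{thm:gluing}
Suppose that finitely many hyperplanes, no two of which meet in the interior of $P$, cut $P$ into strongly cyclic polytopes $P_j$ with vertices in $V$. Then $R_P$ has an NCCR.
\end{Theo}
\begin{proof}
The pieces $P_j$ and the walls between them form a tree, and the pieces containing a given point form a subtree. The walls are simplices, so the triangulations $\Sigma_j$ of the $P_j$ combine to a triangulation $\Sigma$ of $P$. By Proposition~\ref{pro:SV}, it suffices to find a tilting bundle on $\cY_\Sigma$.

Let $X$ be the toric variety of the subdivision into the $P_j$, and let $\pi\colon\cY_\Sigma\to X$ be the natural map. If $g_i\in M$ are equations of the walls, then $\sum_i\max(0,g_i)$ defines an ample line bundle $\cO_X(1)$. By the subtree property, cohomology on $X$ is computed by the two-term complex formed by the affine charts of the pieces and of the walls. So $H^1(X,-)$ is right exact, and $X\to\Spec R$ has fibres of dimension at most one. Since $H^1(X,\cO_X)=0$, the variety $X$ has a tilting bundle $\mathcal P$ by \cite[Proposition 3.2.5 and Corollary 3.2.8]{VdB1}.

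For each $j$, choose a set $\Omega_j$ and a tilting bundle $\cT_j$ on the open substack $\cY_{\Sigma_j}$ as in Theorem~\ref{thm:main}. Call a vector bundle on $\cY_\Sigma$ \emph{adapted} if it restricts to an object of $\add\cT_j$ for each $j$. For adapted $E$ and $E'$, put $\cH(E,E')=\pi_*(E^\vee\otimes E')$. The higher direct images vanish, so $\Ext^p(E,E')=H^p(X,\cH(E,E'))$, which is zero for $p\geq2$. Extensions of adapted bundles split over each $\cY_{\Sigma_j}$, and are therefore adapted.

For a facet $F$ of $P_j$, the restriction $\Omega_j\to\ZZ^F$ is onto. Indeed, $\ZZ^F/M|_F$ is the character group of the stabiliser of a point whose vanishing coordinates are $F$. Every character occurs in the fibre of $\cT_j$ at this point, since otherwise a skyscraper sheaf would be orthogonal to $\cT_j$. Moving through the tree, we can thus extend each summand of each $\cT_j$ to an adapted line bundle. Let $L_1,\ldots,L_r$ be these extensions, and put $E_i=L_i\otimes\pi^*\mathcal P$. The $E_i$ generate, because an object $G$ right orthogonal to all of them has $R\pi_*(L_i^\vee\otimes G)=0$ for all $i$, and so vanishes on each $\cY_{\Sigma_j}$.

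Suppose inductively that $T$ is adapted, with $\Ext^1(T,T)=0$ and $\thick(T)=\thick(E_1,\ldots,E_{i-1})$, and put $E=E_i$. This subcategory is stable under twisting by $\cO_X(\pm1)$. After twisting $T$, we may therefore assume that $\Ext^1(T,E)=0$ and that $\cH(T,E)$ is generated by global sections $s_1,\ldots,s_d$. Generators of the $R$-module $\Ext^1(E,T)$ define an extension
\[ 0\to T^{\oplus e}\to\widetilde E\to E\to0 \]
with $\Ext^1(\widetilde E,T)=0=\Ext^1(T,\widetilde E)$. It splits locally on $X$, so the projection to $E$ and the $s_l$ induce a surjection
\[ \cH(E,E)\oplus\cH(\widetilde E,T)^{\oplus d}\longrightarrow\cH(\widetilde E,E). \]
The left side has no $H^1$, because $\cH(E,E)=\mathcal P^\vee\otimes\mathcal P$. Hence $\Ext^1(\widetilde E,E)=0$, and then $\Ext^1(\widetilde E,\widetilde E)=0$. So we can continue with $T\oplus\widetilde E$, and after $r$ steps we obtain a tilting bundle.
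\end{proof}

\end{document}
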